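\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\swc}{swc}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Weights with the Extension Property]{Weights with the Extension Property\\
over Artinian Rings and Finite Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weight has the \emph{Extension Property} if all linear isometries between
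codes come from weight-preserving monomial maps. Greferath, Honold, Mc~Fadden,
Wood, and Zumbr\"agel described the rational bi-invariant weights with this
property on finite principal ideal rings by the non-vanishing of M\"obius sums.
Later criteria apply to finite Frobenius rings and to finite pseudo-injective
modules.

We classify these weights on every left Artinian ring, finite or infinite. The
ring must be finitarily Frobenius, and the sums that matter belong to the
semisimple principal right ideals having finitely many submodules. We also give
a necessary and sufficient condition for an arbitrary complex weight on an
arbitrary finite module, with one rank condition for each isomorphism type of
nonzero submodule of the socle. Both results follow from a reduction of the
problem to the idempotents of the ring.

\bigskip
\noindent{\sc Key Words:} extension theorem, linear code, Artinian ring,
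quasi-Frobenius ring, module alphabet, M\"obius function.

\medskip
\noindent 2020 Mathematics Subject Classification: Primary 94B05; Secondary
16L60, 16P20, 20M25.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a left module over a ring $R$, and let $w$ be a weight on $A$, summed
over the coordinates to give a weight on $A^n$. Permuting the coordinates of a
linear code and applying a symmetry of $w$ in each of them produces an isometric
code. The weight has the \emph{Extension Property} if every linear isometry
between codes arises in this way.

For the Hamming weight the question is well understood. MacWilliams~\cite{macw}
established the property for finite fields. Wood showed that among finite rings
it singles out the Frobenius rings \cite{wood99,wood08}, and among finite modules
the pseudo-injective ones with cyclic socle~\cite{wood09}. Schneider and
Zumbr\"agel~\cite{sz} and Iovanov~\cite{iov} removed the finiteness of the ring:
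by their work, the Hamming weight on a left Artinian ring has the Extension
Property exactly when the ring is \emph{finitarily Frobenius}.

For other weights, Greferath, Honold, Mc~Fadden, Wood, and Zumbr\"agel
\cite[Theorem~4.4]{ghmwz} proved that a rational bi-invariant weight on a finite
principal ideal ring has the Extension Property if and only if
\begin{equation}\label{eq:sum}
  \sum_{0\ne dR\le aR} w(d)\,\mu(0,dR)\;\ne\;0
\end{equation}
for all $aR\neq0$, where $\mu$ is the M\"obius function of the lattice of right
ideals. They conjectured the same for finite Frobenius rings. Gnilke, Greferath,
Honold, Wood, and Zumbr\"agel~\cite{gghwz} proved sufficiency for finite
Frobenius rings and bimodules. Dyshko showed that no weight on a finite module
with non-cyclic socle has the Extension Property~\cite{dy17}, and he settled the
Lee and Euclidean weights on $\Z_m$ by a dual determinant criterion~\cite{dy19}.
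Dyshko and Wood~\cite{dw} developed the latter method into a criterion for
arbitrary weights on finite pseudo-injective modules with cyclic socle.
\medskip

All of these criteria for general weights require the alphabet to be finite and
pseudo-injective. Our aim is to remove each of the two requirements.

The first main result (Theorem~\ref{thm:main1}) concerns an arbitrary left
Artinian ring. A rational bi-invariant weight has the Extension Property if and
only if the ring is finitarily Frobenius and \eqref{eq:sum} holds for the nonzero
semisimple right ideals $aR$ that have finitely many submodules. This contains
both the theorem of \cite{ghmwz} and the characterization for the Hamming weight
from \cite{sz,iov}. It also contains the conjecture of \cite{ghmwz}, although in
view of \cite{gghwz,dw} we claim no novelty for that special case. We obtain it
from a theorem for modules (Theorem~\ref{thm:right}) that needs invariance on one
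side only.

The second main result (Theorem~\ref{thm:main2}) is a necessary and sufficient
condition for an arbitrary complex weight on an arbitrary finite module. The
closest earlier work is \cite{dw}, and the use of Fourier coefficients of $w$ as
matrix entries comes from \cite{dy19,dw}. In our condition there is no hypothesis
on the alphabet, and the number of matrices to be tested depends on the socle
alone. Example~\ref{ex:nonpi} shows that alphabets that are not pseudo-injective
do carry weights with the Extension Property. For left-invariant weights the
condition becomes fully explicit (Theorem~\ref{thm:left}).

As in \cite{ghmwz,gghwz}, we let the multiplicative monoid of $R$ act on the
problem. The key step is that a nonzero kernel of the orthogonality matrix
contains a vector of a very special form, attached to an idempotent. For finite
rings this is an instance of the existence of an apex for a simple module of a
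finite monoid \cite[Chapter~5]{stbook}; see \cite{st} for related work on the
monoids of finite Frobenius rings. A length argument in the style of Fitting's
lemma makes the step available for infinite rings. \medskip

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation and
lists the facts we use. Section~\ref{sec:kernel} expresses the Extension Property
as the vanishing of a kernel and proves the reduction to idempotents. Invariant
weights are treated in Section~\ref{sec:artin}, and arbitrary weights on finite
modules in Section~\ref{sec:finite}. The proof that the Extension Property forces
a ring to be quasi-Frobenius (Theorem~\ref{thm:qf}) occupies
Section~\ref{sec:proof}.

\section{Notation and Background}\label{sec:prelim}

Throughout, $R$ is a left Artinian ring with identity, $J$ is its radical, and
$U$ is its group of units. The alphabet $A$ is a nonzero unital left $R$-module.
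Neither $R$ nor $A$ is assumed finite until Section~\ref{sec:finite}. We write
$\one_L$ for the indicator function of a set $L$.

\subsection*{Artinian Rings}

A reference for the following is \cite{af}. The module ${}_RR$ has finite length,
$J$ is nilpotent, and a one-sided ideal not contained in $J$ contains a nonzero
idempotent. For an idempotent $e$ put $T_e:=Re/Je$. Every cyclic semisimple
module is isomorphic to some $T_e$, and $T_e\cong T_f$ if and only if $e$ and $f$
are conjugate under $U$. Submodules of a cyclic semisimple module are cyclic. By
a \emph{non-generator} of $Re$ we mean an element $r\in Re$ with $Rr\ne Re$. By
Nakayama's lemma this is equivalent to $Rr+Je\ne Re$.

We often use \emph{Bass's lemma}: two elements of a left or right $R$-module that
generate the same submodule differ by a unit factor (\cite[Lemma~6.4]{bass}; see
\cite[Proposition~5.1]{wood99}).

\subsection*{Quasi-Frobenius Rings}

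The ring $R$ is \emph{quasi-Frobenius} if ${}_RR$ is injective. In that case its
left and right socles agree, and taking annihilators gives mutually inverse
anti-isomorphisms between the lattices of left and of right ideals. Let
$e_1,\dots,e_m$ be primitive idempotents such that the $T_{e_i}$ represent the
simple left modules without repetition. \emph{Nakayama's criterion}
\cite[Corollary~31.4]{af} says that a left Artinian ring is quasi-Frobenius if
and only if there is a permutation $\nu$ with
\begin{equation}\label{eq:nak}
  \soc(Re_i)\cong T_{e_{\nu(i)}}\quad\text{and}\quad
  \soc(e_{\nu(i)}R)\cong e_iR/e_iJ\qquad\text{for all $i$.}
\end{equation}
Following \cite{sz}, a quasi-Frobenius ring is \emph{finitarily Frobenius} if the
sum of its finite minimal left ideals embeds in ${}_R(R/J)$, that is, if this sum
is cyclic. Every Frobenius ring is finitarily Frobenius, and for finite rings the
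two notions coincide.

\subsection*{Characters}

The complex characters of a finite left module $B$ form a right module $\wh B$,
with $(\pi r)(x)=\pi(rx)$. A character generates $\wh B$ if and only if its kernel
contains no nonzero submodule, and such a character exists if and only if
$\soc B$ is cyclic \cite[Section~5]{wood09}. If $R$ is finite, restriction induces
an isomorphism $\wh B/\wh BJ\cong\wh{\soc B}$, and $\wh{T_e}\cong eR/eJ$.

\subsection*{M\"obius Functions and Test Modules}

The letter $\mu$ denotes the M\"obius function of a finite interval in a lattice
of submodules~\cite{stanley}. A \emph{test module} is a nonzero cyclic semisimple
module with finitely many submodules. Let $T=\bigoplus S_i^{k_i}$ be nonzero and
cyclic, with pairwise non-isomorphic simple modules $S_i$. Then $T$ is a test
module if and only if $k_i\le1$ whenever $S_i$ is infinite. In that case
\begin{equation}\label{eq:mu}
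  \mu(0,T)=\prod_i(-1)^{k_i}q_i^{\binom{k_i}{2}}\ne0,
\end{equation}
where $q_i=|\mathrm{End}(S_i)|$ and the power of $q_i$ is read as $1$ if
$k_i\le1$.

\subsection*{Weights and Isometries}

A \emph{weight} is a function $w\colon A\to\C$ with $w(0)=0$. It is
\emph{rational} if its values lie in $\Q$. For $x\in A^n$ put
$w(x)=\sum_iw(x_i)$. Automorphisms are written on the right, so that
$\Aut({}_RR)=U$. The \emph{symmetry group} of $w$ is
\[ G:=\{g\in\Aut(A): w(ag)=w(a)\text{ for all }a\in A\}. \]
The weight is \emph{right-invariant} if $G=\Aut(A)$, \emph{left-invariant} if
$w(ua)=w(a)$ for all $u\in U$ and $a\in A$, and \emph{bi-invariant} if it is
both.

An \emph{isometry} is an injective homomorphism $\varphi\colon C\to A^n$, defined
on a submodule $C\le A^n$, with $w(\varphi(x))=w(x)$ for all $x\in C$. The weight
has the \emph{Extension Property} if, for every $n$, every isometry is the
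restriction of a map $x\mapsto(x_{\tau(1)}g_1,\dots,x_{\tau(n)}g_n)$ with $\tau$
a permutation and $g_i\in G$. Such maps are called \emph{$G$-monomial}.

Two conditions on a module $A$ will recur.
\begin{itemize}
\item[(S)] Every finite submodule of $A$ has a cyclic socle.
\item[(P)] Every injective homomorphism from a submodule of $A$ into $A$ extends
  to an automorphism of $A$.
\end{itemize}
For finite modules, (P) is equivalent to pseudo-injectivity
\cite[Section~5]{wood09}. A quasi-Frobenius ring satisfies (P). Indeed, if $B$ is
a left ideal, then by self-injectivity each injective map $B\to R$ generates the
right module $\Hom(B,R)$, and Bass's lemma applies. A quasi-Frobenius ring
satisfies (S) if and only if it is finitarily Frobenius.

\section{The Kernel of the Orthogonality Matrix}\label{sec:kernel}

Let $\Q[A/G]$ be the rational vector space whose basis consists of the orbits
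$[a]=aG$, including $[0]$. The multiplicative monoid of $R$ acts linearly on it
by $r[a]=[ra]$, and $w$ extends to a $\Q$-linear map $\Q[A/G]\to\C$. The
\emph{symmetrized weight composition} of $x\in A^n$ is $\swc(x)=\sum_i[x_i]$. Put
\[ N(w):=\{\eta\in\Q[A/G]:\text{$\eta$ has coefficient sum $0$, and
   $w(r\eta)=0$ for all $r\in R$}\}. \]
This subspace is stable under the action of $R$. Dropping the coefficient of
$[0]$ identifies it with the space of finitely supported rational vectors in the
kernel of the \emph{orthogonality matrix} $(w(ra))_{r\in R,\,[a]\ne[0]}$.

We first relate $N(w)$ to the Extension Property. The four statements below are
known in substance. We include proofs because we need them for infinite modules.
For the first, compare \cite{wood99a} and \cite[Section~3]{ghmwz}.

\begin{lemma}\label{lem:N}
If $w$ has the Extension Property, then $N(w)=0$. If $N(w)=0$, then every
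isometry preserves $\swc$.
\end{lemma}

\begin{proof}
Let $\eta\in N(w)$. After scaling, $\eta=\swc(x)-\swc(y)$ for some $x,y\in A^n$.
The words $(x,x,y)$ and $(y,x,y)$ have the same annihilator, and
$r(x,x,y)\mapsto r(y,x,y)$ is an isometry because $w(r\eta)=0$. If it extends to
a $G$-monomial map, then it preserves $\swc$, so $\eta=0$. For the second claim,
note that $\swc(x)-\swc(\varphi(x))\in N(w)$ for every isometry $\varphi$ and
every codeword $x$.
\end{proof}

For finite alphabets the next lemma is due to Dyshko \cite[Corollary~2]{dy17}.

\begin{lemma}\label{lem:S}
If some weight on $A$ has the Extension Property, then $A$ satisfies
\textup{(S)}.
\end{lemma}

\begin{proof}
Let $w$ be any weight, and suppose that $B\le A$ is finite, semisimple, and not
cyclic. For $L\le B$ put $c_L=\mu(0,L)\,|B/L|$, and let $f=\sum_Lc_L\one_L$. For
each character $\pi$ of $B$, the largest submodule $K$ in $\ker\pi$ is nonzero.
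Hence $\sum_xf(x)\pi(x)=|B|\sum_{L\le K}\mu(0,L)=0$, and so $f=0$.

Fix $x\in B$. All submodules of $Rx$ are cyclic, so their indicator functions are
linearly independent (evaluate a relation at a generator of a maximal member).
Restricting $f$ to $Rx$ therefore gives $\sum_{L\cap Rx=L'}c_L=0$ for each
$L'\le Rx$. Choose endomorphisms $\lambda_L$ of $B$ with kernel $L$, independently
of $x$. The annihilator of $\lambda_L(x)$ depends only on $L\cap Rx$. Since $B$
is semisimple, the same holds for its $\Aut(B)$-orbit. Thus
\begin{equation}\label{eq:S}
  \sum_{L\le B}c_L\sum_{h\in\Aut(B)}w(\lambda_L(x)h)=0\qquad(x\in B).
\end{equation}

Form two lists of homomorphisms $B\to A$. Both begin with the inclusion. For each
$L$ and $h$, add $|c_L|$ copies of $x\mapsto\lambda_L(x)h$ to the first list if
$c_L>0$, and to the second if $c_L<0$. The lists have equal length $n$, because
$\sum c_L=f(0)=0$. They define two embeddings of $B$ in $A^n$, and by
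\eqref{eq:S} the induced map between the images is an isometry. The second list
has exactly one injective member, while the first has more, as $c_0>0$. So this
isometry is not the restriction of a monomial map.
\end{proof}

The passage to Haar measures in the next proof is the method of Schneider and
Zumbr\"agel~\cite{sz}, who build on earlier work of Iovanov.

\begin{lemma}\label{lem:indep}
Let $M$ be a left module. The functions $\one_L$, where $L\le M$ and $M/L$
satisfies \textup{(S)}, are linearly independent.
\end{lemma}

\begin{proof}
Suppose $\sum_{i=0}^kc_i\one_{L_i}=0$, with distinct $L_i$ and nonzero $c_i$, and
let $L_0$ be minimal among the $L_i$. In the compact character group of the
discrete group $M$, let $X_i$ be the closed subgroup of characters trivial on
$L_i$, and let $\omega_i$ be its Haar probability measure. The Fourier transform
of $\omega_i$ is $\one_{L_i}$, so $\sum c_i\omega_i=0$. Consequently
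$Y=X_0\setminus\bigcup_{i\ge1}X_i$ has $\omega_0(Y)=0$.

The set $Y$ consists of the characters of $M/L_0$ that are nontrivial on each of
the nonzero submodules $B_i=(L_i+L_0)/L_0$, $i\ge1$. If $B_i$ is infinite, the
characters trivial on it form a closed subgroup of infinite index, which has
measure zero. The sum $F$ of the finite $B_i$ has a generating character by (S).
This character is nontrivial on every finite $B_i$, and its extensions to $M/L_0$
form a set of measure $1/|F|$. Hence $\omega_0(Y)\ge1/|F|$, a contradiction.
\end{proof}

\begin{prop}\label{prop:EP}
Let $A$ satisfy \textup{(S)}. Assume either that $A$ is finite, or that $A$
satisfies \textup{(P)} and $w$ is right-invariant. Then $w$ has the Extension
Property if and only if $N(w)=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:N} it suffices to extend an isometry $\varphi\colon C\to A^n$
that preserves $\swc$. Define $\lambda_i,\lambda_i'\colon C\to A$ by
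$\lambda_i(x)=x_i$ and $\lambda'_i(x)=\varphi(x)_i$. We must show that each
$G$-orbit in $\Hom(C,A)$ contains equally many terms of the two lists.

For finite $A$ we use the argument of \cite{emw}. Let $\rho$ generate $\wh A$.
The function $a\mapsto\sum_{g\in G}\rho(ag)$ is constant on orbits, so
\[ \sum_{i}\sum_{g\in G}\rho(\lambda_i(x)g)=\sum_{i}\sum_{g\in G}\rho(\lambda'_i(x)g)
   \qquad(x\in C). \]
Distinct homomorphisms $C\to A$ give distinct characters of $C$ when composed
with $\rho$, and distinct characters are linearly independent. So the multisets
$\{\lambda_ig\}$ and $\{\lambda_i'g\}$ agree. Each index contributes $|G|$
members to a single orbit, and the claim follows.

In the other case, the coefficient of $[0]$ gives
$\sum_i\one_{\ker\lambda_i}=\sum_i\one_{\ker\lambda'_i}$. By
Lemma~\ref{lem:indep} the two lists of kernels agree up to order. By (P),
homomorphisms with equal kernels lie in one orbit of $G=\Aut(A)$.
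\end{proof}

\subsection*{Reduction to Idempotents}

For a nonzero idempotent $e$ define
\[ P_e:=\{\eta\in\Q[A/G]: e\eta=\eta,\text{ and $r\eta=0$ for every
   non-generator $r$ of $Re$}\}. \]
The equation $e\eta=\eta$ says that $\eta$ involves only orbits in $eA$. The case
$r=0$ of the second condition says that $\eta$ has coefficient sum $0$. The
following theorem holds for every module and every weight.

\begin{theorem}\label{thm:red}
We have $N(w)=0$ if and only if the map
\begin{equation}\label{eq:map}
  P_e\longrightarrow\C^U,\qquad\eta\longmapsto(w(u\eta))_{u\in U},
\end{equation}
is injective for every nonzero idempotent $e$. It suffices to take one $e$ from
each conjugacy class.
\end{theorem}

\begin{proof}
Let $\eta\in P_e$ and $r\in R$. Then $r\eta=(re)\eta$, and $re$ is either a
non-generator of $Re$ or, by Bass's lemma, of the form $ue$ with $u\in U$. So
$r\eta$ is $0$ or $u\eta$, and the kernel of \eqref{eq:map} is $P_e\cap N(w)$. We
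must show that $N(w)\ne0$ implies $P_e\cap N(w)\ne0$ for some $e$.

Let $\ell(r)$ be the length of $Rr$. Since $Rrs$ is an image of $Rr$ and a
submodule of $Rs$, we have $\ell(rs)\le\min\{\ell(r),\ell(s)\}$. For a nonzero
$R$-stable subspace $N\subseteq N(w)$ put
\[ m(N):=\min\{\ell(r): rN\ne0\}. \]
Then $1\le m(N)\le\ell(1)$. Choose $N$ so that $m=m(N)$ is as large as possible.

Let $N'$ be the sum of the spaces $sN$ with $\ell(s)\le m$. It is nonzero and
$R$-stable, so $m(N')\le m$. Hence there are $r,s\in R$ with
$\ell(r),\ell(s)\le m$ and $rsN\ne0$. The last property gives $\ell(rs)\ge m$, so
\[ \ell(r)=\ell(s)=\ell(rs)=m. \]
Right multiplication by $s$ therefore maps $Rr$ bijectively onto $Rs$, which
means that $R=Rr\oplus\{x:xs=0\}$. Thus $Rr=Re$ for a nonzero idempotent $e$. From
$r=re$ and $rN\ne0$ we get $eN\ne0$. Every non-generator $t$ of $Re$ has
$\ell(t)<m$ and hence annihilates $N$. So $0\ne eN\subseteq P_e\cap N(w)$.

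Finally, for $v\in U$, right multiplication by $v$ is an isomorphism from
$Rvev^{-1}$ to $Re$. It follows that $P_{vev^{-1}}=vP_e$. As $vN(w)=N(w)$, the
last assertion follows.
\end{proof}

\section{Invariant Weights over Artinian Rings}\label{sec:artin}

Let $A$ satisfy (S) and (P), and let $w$ be right-invariant. By (P), two elements
of $A$ lie in the same orbit exactly when their annihilators agree. Suppose that
$Ra\le A$ is a test module. For $B\le Ra$ let $a_B$ be the projection of $a$
along $B$ onto a complement of $B$ in $Ra$. Its annihilator is $\{r:ra\in B\}$,
so $[a_B]$ does not depend on the complement. Put
\[ \eta_a:=\sum_{B\le Ra}\mu(B,Ra)\,[a_B],\qquad
   \sigma_w(a):=w(\eta_a)=\sum_{B\le Ra}\mu(B,Ra)\,w(a_B). \]
Since projections are $R$-linear, $u\eta_a=\eta_{ua}$ for $u\in U$.

\begin{prop}\label{prop:Pe}
Let $A$ satisfy \textup{(S)} and \textup{(P)}, let $G=\Aut(A)$, and let $e$ be a
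nonzero idempotent. If $T_e$ is a test module and $a$ is the image of $e+Je$
under an embedding $T_e\to A$, then $P_e$ is one-dimensional with basis $\eta_a$.
If $T_e$ is not a test module, or does not embed in $A$, then $P_e=0$.
\end{prop}

\begin{proof}
For $b\in eA$ put $L_b=\{r\in Re:rb=0\}$. Then $Re/L_b\cong Rb$ satisfies (S),
and $L_b$ determines $[b]$ because $\ann(b)=L_b\oplus R(1-e)$. To a combination
$\eta=\sum c_b[b]$ of orbits in $eA$ assign the function
$h_\eta=\sum c_b\one_{L_b}$ on $Re$. By Lemma~\ref{lem:indep} the assignment is
injective. Note that $h_\eta(r)$ is the coefficient of $[0]$ in $r\eta$. Let
$\gamma$ be the indicator function of the set of generators of $Re$. We claim
that
\begin{equation}\label{eq:gamma}
  \eta\in P_e\quad\Longleftrightarrow\quad h_\eta\in\Q\gamma .
\end{equation}
Every $h_\eta$ is constant on the generators, and for $\eta\in P_e$ it vanishes
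elsewhere. Conversely, let $h_\eta\in\Q\gamma$, let $r$ be a non-generator, and
write $r\eta=\sum d_b[b]$ with distinct orbits $[b]$. For every $s\in R$ the
element $sr$ is a non-generator, so $\sum d_b\one_{\ann(b)}(s)=h_\eta(sr)=0$.
Lemma~\ref{lem:indep} gives $r\eta=0$, which proves \eqref{eq:gamma}.

If $T_e$ is a test module, then
\begin{equation}\label{eq:expand}
  \gamma=\sum_{Je\le L\le Re}\mu(L,Re)\,\one_L ,
\end{equation}
because the value of the right side at $r$ is the sum of $\mu(L,Re)$ over the
interval $[Rr+Je,Re]$. With $a$ as in the statement, $a_B$ lies in $eA$ and
$L_{a_B}$ is the preimage of $B$ in $Re$. So $h_{\eta_a}=\gamma$, and the first
assertion follows from \eqref{eq:gamma}.

Now suppose $P_e\ne0$. Then $\gamma$ is a finite linear combination of functions
$\one_{L_b}$. Evaluation at $e$ shows that $\one_{Re}$ has coefficient $1$. Hence
the non-generators are covered by finitely many proper submodules, and so by
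finitely many maximal submodules $M_1,\dots,M_k$ of $Re$. Any maximal submodule
$M$ of $Re$ contains $Je$, and $M/Je$ is cyclic. Thus $M=Rr+Je$ for a
non-generator $r$, and $M$ is one of the $M_i$. Every submodule of $T_e$ is an
intersection of maximal ones, so $T_e$ is a test module.

We now have a second expansion \eqref{eq:expand} of $\gamma$. The quotients
$Re/L$ occurring in it are cyclic and semisimple, so they satisfy (S). By
Lemma~\ref{lem:indep} the two expansions coincide. The coefficient of $\one_{Je}$
is nonzero by \eqref{eq:mu}. Hence $Je=L_b$ for some $b\in eA$, and
$T_e\cong Rb$ embeds in $A$.
\end{proof}

\begin{theorem}\label{thm:right}
Let $A$ be a module over a left Artinian ring, and assume \textup{(S)} and
\textup{(P)}. A right-invariant complex weight $w$ on $A$ has the Extension
Property if and only if every test submodule of $A$ has a generator $a$ with
$\sigma_w(a)\ne0$.
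\end{theorem}

\begin{proof}
By Proposition~\ref{prop:EP} and Theorem~\ref{thm:red}, the Extension Property
holds if and only if \eqref{eq:map} is injective for all $e$. By
Proposition~\ref{prop:Pe}, only those $e$ matter for which $T_e$ is isomorphic to
a test submodule $T$ of $A$, and every test submodule arises in this way. Given
such $e$ and $T$, we have $P_e=\Q\eta_a$ for a generator $a$ of $T$, and
$w(u\eta_a)=\sigma_w(ua)$. By Bass's lemma the elements $ua$ are all the
generators of $T$.
\end{proof}

To treat every ring alphabet we need one more fact, which is proved in
Section~\ref{sec:proof}.

\begin{theorem}\label{thm:qf}
A left Artinian ring that carries a left-invariant rational weight with the
Extension Property is quasi-Frobenius.
\end{theorem}

\begin{theorem}[First Main Result]\label{thm:main1}
Let $R$ be a left Artinian ring and $w$ a bi-invariant rational weight on $R$.
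Then $w$ has the Extension Property if and only if $R$ is finitarily Frobenius
and
\[ \sum_{0\ne dR\le aR}w(d)\,\mu(0,dR)\ne0 \]
for every nonzero $aR\le\soc(R_R)$ that has finitely many submodules. If $R$ is
quasi-Frobenius, the same equivalence holds for bi-invariant complex weights.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:qf} and Lemma~\ref{lem:S} we may assume that $R$ is
finitarily Frobenius. Then (S) and (P) hold, and Theorem~\ref{thm:right} applies.

Let $a\in\soc R$. The submodules of $Ra$ correspond to the left ideals containing
$\ann(a)$, and the right annihilators of these are the submodules of $aR$. The
resulting anti-isomorphism of lattices is $B\mapsto a_BR$. So $Ra$ has finitely
many submodules if and only if $aR$ does. In that case
$\mu(B,Ra)=\mu(0,a_BR)$, and every right-invariant weight satisfies
\begin{equation}\label{eq:sigma}
  \sigma_w(a)=\sum_{0\ne dR\le aR}w(d)\,\mu(0,dR).
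\end{equation}
Left invariance gives $\sigma_w(ua)=\sigma_w(a)$, so $\sigma_w$ is nonzero at one
generator of $Ra$ if and only if it is nonzero at all of them.
\end{proof}

For the Hamming weight every sum equals $-1$, and we recover the characterization
from \cite{sz,iov}. If $R$ is a finite Frobenius ring, then $\mu(0,dR)=0$ unless
$dR$ is semisimple (see \cite[Section~4]{ghmwz}). The sum \eqref{eq:sum} for any
$aR\neq0$ then equals the sum for the nonzero principal right ideal
$aR\cap\soc R$, and we obtain the statement conjectured in \cite{ghmwz}.

The theorem imposes one condition for each isomorphism type of test module in
$R$, and none of them can be omitted. Indeed, by (P) and Bass's lemma, a
bi-invariant weight is an arbitrary function of the isomorphism type of $Ra\ne0$.
The number $\sigma_w(a)$ is $\mu(0,Ra)\,w(a)$ plus terms from modules of smaller
length. By \eqref{eq:mu}, the sums can therefore be prescribed freely, one for
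each type.

\begin{example}
Let $R$ be a finite-dimensional self-injective algebra over an infinite field,
such as the group algebra of a finite group. It has no nonzero finite modules, so
it is finitarily Frobenius. Let $Ra_1,\dots,Ra_m$ be minimal left ideals
representing the simple modules, and put $a_I=\sum_{i\in I}a_i$. Up to
isomorphism the test modules are the nonzero $Ra_I$, and their lattices are
Boolean. A bi-invariant weight has the Extension Property if and only if
\[ \sum_{K\subseteq I}(-1)^{|K|}\,w(a_K)\ne0\qquad
   \text{for all }\emptyset\ne I\subseteq\{1,\dots,m\}. \]
\end{example}

\begin{example}
Let $R=\mathrm{Mat}_n(D)$ for an infinite division ring $D$. The only test module
is the simple one. So a bi-invariant weight has the Extension Property if and
only if it is nonzero on matrices of rank one. Over a finite field there are $n$
independent conditions.
\end{example}

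\begin{example}\label{ex:line}
Let $R=\mathrm{Mat}_n(\F_q)$. A right-invariant weight is a function of the
column space. By Theorem~\ref{thm:right} and \eqref{eq:sigma}, it has the
Extension Property if and only if for each $s=1,\dots,n$ there is \emph{at least
one} $s$-dimensional subspace $V\le\F_q^n$ with
\[ \sum_{0\ne V'\le V}(-1)^{\dim V'}q^{\binom{\dim V'}{2}}\,w(V')\ne0. \]
For instance, fix a line and give weight $1$ to the matrices having it as column
space, and weight $0$ to all others. This weight has the Extension Property,
since the sum is $-1$ whenever $V$ contains the line.
\end{example}

\section{Arbitrary Weights on Finite Modules}\label{sec:finite}

In this section $R$ and $A$ are finite, and $w$ is any complex weight. For an
idempotent $e$, the decomposition $A=eA\oplus(1-e)A$ identifies $\wh Ae$ with the
character group of $eA$. Call $\pi\in\wh Ae$ \emph{primitive} if $\pi y$ is
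nontrivial on $\soc A$ for every $y\in eR\setminus J$, and let $\Pi_e$ be the set
of primitive characters.

Equivalently, $\pi$ is primitive if $y\mapsto\pi y$ induces an injection
$eR/eJ\to\wh A/\wh AJ$. Every homomorphism between these two modules is induced
by some $\pi\in\wh Ae$. Hence $\Pi_e$ is nonempty if and only if $T_e$ embeds in
$\soc A$. The set $\Pi_e$ is closed under inversion of characters, and $G$ acts
on it by $(g\pi)(a)=\pi(ag)$.

\begin{lemma}\label{lem:prim}
Let $\soc A$ be cyclic and $e\ne0$. A character $\pi\in\wh Ae$ fails to be
primitive if and only if $\pi=\psi r$ for some $\psi\in\wh A$ and some
non-generator $r$ of $Re$.
\end{lemma}

\begin{proof}
We write the module $\wh A$ additively. Let $\pi=\psi r$ with $r$ a
non-generator. In the semisimple ring $R/J$, the image of $Rr$ is strictly
smaller than that of $Re$, so its right annihilator is strictly larger. Thus
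there is $y\in R$ with $ry\in J$ and $ey\notin J$. Then
$\pi ey=\psi ry\in\wh AJ$, and $\pi$ is not primitive.

Conversely, let $y\in eR\setminus J$ satisfy $\pi y\in\wh AJ$. Choose a nonzero
idempotent $f_0\in yR$ and put $f=f_0e$. Since $ef_0=f_0$, the element $f$ is an
idempotent in $eRe\cap yR$, and it is nonzero because $ff_0=f_0$. Let $\rho$
generate $\wh A$. Then $\pi=\rho r_0$ with $r_0\in R$, and $\pi f=\rho j$ with
$j\in Jf$, because $\pi f\in\wh AJ=\rho J$. Hence
\[ \pi=\pi(e-f)+\pi f=\rho r,\qquad\text{where } r=r_0(e-f)+j\in Re. \]
As $rf=j\in J$ and $ef=f\notin J$, we have $e\notin Rr$.
\end{proof}

Choose a $\Q$-basis $\beta_1,\dots,\beta_t$ of the span of the values of $w$, and
write $w=\sum_k\beta_kw_k$ with rational weights $w_k$. (For rational $w$ one may
simply take $t=1$ and $w_1=w$.) Every left or right symmetry of $w$ is one of
each $w_k$. Define the matrix
\[ W_e:=\Bigl(\,\sum_{a\in eA}w_k(ua)\,\pi(a)\Bigr)_{(k,u),\;G\pi}, \]
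with rows indexed by $\{1,\dots,t\}\times U$ and columns by the $G$-orbits in
$\Pi_e$.

\begin{theorem}[Second Main Result]\label{thm:main2}
Let $A$ be a finite module over a finite ring, and let $w$ be any complex weight
on $A$. Then $w$ has the Extension Property if and only if $\soc A$ is cyclic and
the columns of $W_e$ are linearly independent over $\C$ for every nonzero
idempotent $e$ such that $T_e$ embeds in $\soc A$.

One idempotent for each isomorphism type of $T_e$ suffices. Thus there are
$\prod_i(k_i+1)-1$ matrices to test, where the $k_i$ are the multiplicities of
the simple modules in $\soc A$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:S} we may assume that $\soc A$ is cyclic. By
Proposition~\ref{prop:EP} and Theorem~\ref{thm:red} we must decide when
\eqref{eq:map} is injective. That map has the same kernel as the rational linear
map $\eta\mapsto(w_k(u\eta))_{k,u}$, whose injectivity is unaffected by extending
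scalars to $\C$. It therefore suffices to show that the vectors
\begin{equation}\label{eq:basis}
  \sum_{a\in eA}\pi(a)\,[a],\qquad\text{one for each $G$-orbit in $\Pi_e$,}
\end{equation}
form a basis of $P_e\otimes\C$. The matrix of the map in this basis is then
$W_e$, and $P_e=0$ when $\Pi_e$ is empty.

The space $P_e\otimes\C$ consists of the solutions in $\C[A/G]$ of the equations
defining $P_e$. Each solution of $e\eta=\eta$ is uniquely of the form
$\eta=\sum_{a\in eA}f(a)[a]$ with $f$ a $G$-invariant function on $eA$. For
$r\in Re$ we have $r\eta=\sum_{b\in A}f_r(b)[b]$, where
$f_r(b)=\sum_{a\in eA,\,ra=b}f(a)$ is again $G$-invariant. So $r\eta=0$ if and
only if $f_r=0$. By Fourier inversion this means that
\[ \sum_{a\in eA}f(a)\,(\psi r)(a)=0\qquad\text{for all }\psi\in\wh A. \]
By Lemma~\ref{lem:prim}, $\eta$ lies in $P_e\otimes\C$ if and only if
$\sum_af(a)\pi(a)=0$ for every non-primitive character $\pi$ of $eA$. As $\Pi_e$
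is closed under inversion, this says that $f$ is a linear combination of
primitive characters. The $G$-invariant combinations have the orbit averages as a
basis, and the average over the orbit of $\pi$ yields the vector
\eqref{eq:basis}.
\end{proof}

Under left invariance the rank conditions force both pseudo-injectivity and right
invariance.

\begin{theorem}\label{thm:left}
A left-invariant complex weight $w$ on a finite module $A$ over a finite ring has
the Extension Property if and only if $A$ is pseudo-injective with cyclic socle,
$w$ is right-invariant, and $\sigma_w(a)\ne0$ for all nonzero $a\in\soc A$.
\end{theorem}

\begin{proof}
Sufficiency is contained in Theorem~\ref{thm:right}. Suppose that $w$ has the
Extension Property. Then $\soc A\cong T_e$ for some $e$. Choose $\pi\in\Pi_e$.
The injection $eR/eJ\to\wh A/\wh AJ$ is between modules of equal size, so $\pi$
generates $\wh A$ by Nakayama's lemma.

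Let $v$ be a unit of $eRe$. Then $\pi v\in\Pi_e$. On $eA$ the element $v$ acts as
the unit $v+1-e$ of $R$, so left invariance gives
\[ \sum_{a\in eA}w_k(ua)\,\pi(va)=\sum_{a\in eA}w_k(a)\,\pi(a)
   =\sum_{a\in eA}w_k(ua)\,\pi(a). \]
The columns of $W_e$ at $\pi v$ and at $\pi$ are thus equal. By
Theorem~\ref{thm:main2}, $\pi v\in G\pi$.

Now let $B\le A$ and let $\varphi\colon B\to A$ be an injective homomorphism. The
characters $\pi|_B$ and $\pi\circ\varphi$ lie in $\wh Be$, and each generates
$\wh B$. So each generates $\wh Be$ as a right $eRe$-module. Bass's lemma for
$eRe$ gives $\pi\circ\varphi=(\pi v)|_B$ for a unit $v$ of $eRe$. Hence there is
$g\in G$ with $\pi(\varphi(x))=\pi(xg)$ for all $x\in B$. The image of
$x\mapsto\varphi(x)-xg$ is a submodule contained in $\ker\pi$, so it is zero.
This proves (P), and the case $B=A$ proves $G=\Aut(A)$. The condition on
$\sigma_w$ now follows from Theorem~\ref{thm:right} and
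$\sigma_w(ua)=\sigma_w(a)$.
\end{proof}

For $n\ge2$, transposing the weight at the end of Example~\ref{ex:line} gives a
weight that is left-invariant but not right-invariant. So the weight of that
example has the Extension Property for left linear codes and lacks it for right
linear codes.

\begin{example}
If $R$ is local, commutative or not, only $W_1$ has to be tested. If $A=R$ is a
commutative Frobenius ring with generating character $\rho$, then
$\Pi_e=\{\rho v:v\in(eR)^\times\}$. For rational $w$, the entry of $W_e$ at
$(u,\rho v)$ depends only on $vu^{-1}$. Up to repeated rows, $W_e$ is thus a group
matrix of the abelian group $(eR)^\times/eG$. Hence $w$ has the Extension
Property if and only if
\[ \sum_{v\in(eR)^\times}\theta(v)\sum_{a\in eR}w(a)\,\rho(va)\ne0 \]
for all idempotents $e\ne0$ and all characters $\theta$ of $(eR)^\times$ that are
trivial on $eG$. Compare \cite{dy19} for $\Z_m$, and the factorization of
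commutative semigroup determinants in~\cite{st}.
\end{example}

\begin{example}\label{ex:nonpi}
Let $R\subseteq\mathrm{Mat}_3(\F_3)$ be spanned by the matrix units $E_{11}$,
$E_{22}$, $E_{33}$, $E_{13}$, $E_{23}$, and let $A=\F_3^3$ be the module of
column vectors. The socle $\{(x,y,0)\}$ is the sum of two non-isomorphic simple
modules, and $\Aut(A)=\{\pm1\}$. The automorphism $(x,y,0)\mapsto(x,-y,0)$ of the
socle does not extend, so $A$ is not pseudo-injective.

Let $w$ be rational with $w(-a)=w(a)$, and put
\[ \alpha=w(1,0,0),\quad\beta=w(0,1,0),\quad\gamma=w(1,1,0),\quad
   \delta=w(1,-1,0). \]
The idempotents to be tested are $E_{11}$, $E_{22}$, and $E_{11}+E_{22}$. Up to
repeated rows, their matrices are
\[ (-\alpha),\qquad(-\beta),\qquad
   \begin{pmatrix}
     2\delta-\gamma-\alpha-\beta&2\gamma-\delta-\alpha-\beta\\
     2\gamma-\delta-\alpha-\beta&2\delta-\gamma-\alpha-\beta
   \end{pmatrix}. \]
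So $w$ has the Extension Property if and only if
$\alpha\beta(\gamma-\delta)(\gamma+\delta-2\alpha-2\beta)\ne0$. The Hamming
weight fails this test, while $\alpha=\beta=\gamma=1$, $\delta=2$ passes it.
\end{example}

\section{A Proof of Theorem~\ref{thm:qf}}\label{sec:proof}

Let $R$ be left Artinian, and let $w$ be a left-invariant rational weight on $R$
with the Extension Property. We draw two consequences from the weight and then
verify \eqref{eq:nak}. The verification is a variant of known arguments for
mininjective rings; compare \cite{harada,iov}.

\subsection*{Two Extension Properties}

We claim the following.
\begin{itemize}
\item[(a)] Every isomorphism between minimal left ideals is right multiplication
  by a unit.
\item[(b)] If a left ideal $B$ is isomorphic to $T\oplus T$ with $T$ simple, then
  every automorphism of $B$ is right multiplication by a unit.
\end{itemize}
By Bass's lemma, $w$ is constant on the generators of any principal left ideal.
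Let $a\mapsto b$ define an isomorphism $Ra\to Rb$ of minimal left ideals. For each
$r\in R$, either $ra=rb=0$, or $w(ra)=w(a)$ and $w(rb)=w(b)$. By
Lemma~\ref{lem:N} we have $N(w)=0$. In particular $[a]-[0]\notin N(w)$, so
$w(a)\ne0$. Since $w$ is rational, the vector
\[ w(b)\,([a]-[0])-w(a)\,([b]-[0]) \]
lies in $N(w)$ and is therefore zero. Hence $[a]=[b]$, which proves (a) and shows
that $w(a)=w(b)$.

In (b), an element of $B$ is zero, or generates a copy of $T$, or generates $B$.
We have seen that $w$ is constant on each of these three sets. So every
automorphism of $B$ is an isometry of a code of length one, and (b) follows.

\subsection*{The Left Socle}

Put $S=\soc({}_RR)$. Suppose that $Ra$ is minimal, $j\in J$, and $aj\ne0$. By (a),
$aj=au$ for a unit $u$. Then the unit $u-j$ annihilates $a$, which is impossible.
Hence
\begin{equation}\label{eq:SJ}
  SJ=0.
\end{equation}

For a left module $V$ let $V^*$ be the right module $\Hom(V,{}_RR)$, and note that
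$V^*e=\Hom(V,Re)$. If $T$ is simple, then $U$ is transitive on the nonzero
elements of $T^*$ by (a), so $T^*$ is zero or simple. Take $e_1,\dots,e_m$ as in
Section~\ref{sec:prelim}. A simple right module is annihilated by all but one of
the $e_i$. So each of the $m$ simple left modules occurs in at most one of the
$m$ nonzero modules $\soc(Re_i)$. By counting, there is a permutation $\nu$ such
that $\soc(Re_i)$ is a sum of copies of $T_{e_{\nu(i)}}$, and
\begin{equation}\label{eq:dual}
  (T_{e_{\nu(i)}})^*\cong e_iR/e_iJ .
\end{equation}

Suppose that $\soc(Re_i)$ is not simple. Then it contains a direct sum
$Ra\oplus Rb$ of minimal left ideals with $\ann(a)=\ann(b)$. By (b) there is a
unit $u$ with $au=a$ and $bu=a+b$. The element $y=e_i(u-1)e_i$ satisfies $ay=0$
and $by=a$. By the first equation $y$ is not a unit of the local ring $e_iRe_i$,
so $y\in J$. The second equation then contradicts \eqref{eq:SJ}. This proves the
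first half of \eqref{eq:nak}.

\subsection*{The Right Socle}

Let $I\subset I'$ be two-sided ideals such that $V=I'/I$ is a simple bimodule.
Then $JV=0$, so $V$ is a semisimple left module of finite length. By
\eqref{eq:dual}, $V^*$ is a semisimple right module of the same length. It is a
bimodule with $(s\phi)(v)=\phi(vs)$, and we claim that it is simple as such.

Let $Y\ne0$ be a sub-bimodule of $V^*$. Write $Y=\phi_1R\oplus\dots\oplus\phi_kR$
with simple summands, choosing each $\phi_j$ in some $V^*e_i$. The image of
$\phi_j$ is the simple module $\soc(Re_i)$. So the common kernel
$V_0=\bigcap_j\ker\phi_j$ of the elements of $Y$ has colength at most $k$ in
${}_RV$. Since $Y$ is a nonzero sub-bimodule, $V_0$ is a proper sub-bimodule of
$V$, and hence $V_0=0$. Thus $V^*$ has length at most $k$, and $Y=V^*$.

Write $I^\perp$ for the right annihilator of $I$. Right multiplication embeds the
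bimodule $I^\perp/I'^\perp$ in $V^*$, so $I^\perp/I'^\perp$ is zero or simple. Apply this to
the steps of a maximal chain of two-sided ideals from $0$ to $R$. The
annihilators form a chain from $R$ to $0$ with equally many steps, each trivial
or simple. By the Jordan--H\"older theorem no step is trivial. As every chain of
ideals can be refined to a maximal one, strictly comparable ideals have different
right annihilators.

Let $S'=\soc(R_R)=\{x:xJ=0\}$. By \eqref{eq:SJ} we have $S\subseteq S'$, and so
$J\subseteq S'^\perp\subseteq S^\perp$. For a nonzero idempotent $e$ we have
$Se\supseteq\soc(Re)\ne0$. So $S^\perp$ contains no nonzero idempotent, and
$S^\perp\subseteq J$. It follows that $S^\perp=S'^\perp$, and hence $S=S'$.
Finally, \eqref{eq:dual} gives
\[ \soc(e_{\nu(i)}R)=e_{\nu(i)}S\cong(T_{e_{\nu(i)}})^*\cong e_iR/e_iJ. \]
This is the second half of \eqref{eq:nak}, so $R$ is quasi-Frobenius.\qed
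\medskip

Rationality of $w$ was used in the proof of (a). We make no claim about
irrational weights on infinite rings that are not quasi-Frobenius. For weights on
infinite alphabets that are not right-invariant, Lemma~\ref{lem:N} and
Theorem~\ref{thm:red} give a necessary condition, which we do not claim to be
sufficient.

\end{document}
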